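\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}
\title{An arithmetic approach to fractal spectra in Fock state lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three boson modes threaded by a synthetic flux generate a Fock state lattice with a fractal spectrum: at infinitely many fluxes the energies are commensurate and all states revive. We determine all spectra with this property among boson networks in which the phase of one link is tuned. The number of modes, the connectivity, the couplings, the detunings and all static fluxes are arbitrary. The revival fluxes are either finite in number or dense, and they are dense in only two families. In the first, the flux-dependent levels are those of a uniform ring of three, four or six modes. The second has eight such levels and is realized by a four-mode ring with a side mode at every site. Its revivals are the rational points of an elliptic curve, whose rank fixes how their number grows with the allowed revival time. When the flux enters any number of links, we prove that a fractal spectrum requires every irreducible factor of the characteristic polynomial to have degree at most 64. We also find all revival fluxes of the fully connected models. Contrary to an earlier conclusion, they are dense for four modes, and also for six.
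\end{abstract}

\maketitle

\section{Introduction}
Whether a quantum system ever returns exactly to its initial state is a question about the arithmetic of its energies. A magnetic flux is a convenient handle on this arithmetic, the best known example being the Hofstadter butterfly~\cite{hof}. Synthetic fluxes can now be applied to a few coupled photon modes~\cite{roushan}. The Fock states of such modes form the sites of a lattice in state space, a Fock state lattice (FSL)~\cite{wang,cai}. These lattices have been built in superconducting circuits~\cite{deng}, and their geometry has recently been tied to Lie algebras~\cite{ferraro}.

Saugmann and Larson~\cite{SL} found that the triangular FSL of three modes has a fractal spectrum as a function of the flux. They traced it to infinitely many fluxes at which the levels are commensurate, and they found the same behaviour for uniform rings of four and six modes. They saw no fractal in numerical spectra for rings of five and eight modes, and they argued that it is also lost for four fully connected modes. Which networks have such a spectrum was left open. Related work mostly concerns a fixed Hamiltonian. Commensurability is the known criterion for periodic quantum walks~\cite{godsil}, and it has been analyzed for many graphs with complex weights~\cite{cameron,acuaviva,GZ,song}. For any number of modes one can also design couplings that give perfect chiral circulation at a chosen flux configuration~\cite{lu,guo}. These results do not tell how often commensurability recurs as a flux is varied.

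Here we answer this question for every network in which the phase of one link is tuned. Infinitely many revival fluxes require exactly three, four, six or eight flux-dependent levels, and we give necessary and sufficient conditions in each case. The eight-level family is, to our knowledge, new. The method is to regard the ratios of the energies as coordinates on an algebraic curve, whose genus is then limited by Faltings' theorem~\cite{faltings}. This reduction to genus zero or one is a familiar strategy in number theory, where rational functions with a Galois closure of such genus have been studied in detail~\cite{pakovich,KK}. Our problem differs in that the energies need only be rational up to a flux-dependent scale, and the flux need not be a rational function of the energy. It is hermiticity that makes the final list short.

We proceed from examples to the general case. Section~\ref{sec:models} defines the revival fluxes and treats three solvable models. In Sec.~\ref{sec:curve} we introduce the curve and its symmetries, and obtain a bound valid for any flux pattern. The classification is stated in Sec.~\ref{sec:class}, where we show that no other spectra can occur, and its proof is completed in Sec.~\ref{sec:closer}. Section~\ref{sec:evolution} deals with single Fock states and with revival times, and Sec.~\ref{sec:conclusion} concludes.

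\section{Quadratic boson models and their revival fluxes}\label{sec:models}
\subsection{Fock state lattices with a synthetic flux}
We consider $K$ modes with the Hamiltonian ($\hbar=1$)
\begin{equation}\label{ham}
\hat H=\sum_{i,j=1}^K h_{ij}(\phi)\,\hat a_i^\dagger\hat a_j ,
\end{equation}
where $h(\phi)$ is Hermitian and not a multiple of the identity. For $N$ bosons the FSL is a $(K-1)$-dimensional simplex. Its energies are $E_{\bf n}=\sum_kn_k\gamma_k$, where $\sum_kn_k=N$ and the levels $\gamma_k$ are the eigenvalues of $h$.

Let $\Lambda$ be the additive group generated by the differences $\gamma_k-\gamma_l$. The energy differences in the FSL are the sums $\sum_km_k\gamma_k$ with integers obeying $\sum_km_k=0$ and $\sum_k|m_k|\le2N$. As $N$ grows they exhaust $\Lambda$. A subgroup of the real line is discrete or dense, so there are two possibilities. If $\Lambda=\Delta\mathbb Z$ with $\Delta>0$, distinct energies stay at least $\Delta$ apart for all $N$, and every $N$-boson state revives, up to a phase, at
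\begin{equation}
T_R=2\pi/\Delta .
\end{equation}
If $\Lambda$ is dense, the smallest spacing tends to zero with $N$, and no sector with $N\ge1$ has a common revival time.

In the first case we call $\phi$ a {\it revival flux}. These are the quasi equidistant points of Ref.~\cite{SL}, and the criterion is the ratio condition of Ref.~\cite{godsil}. If $\bar\gamma$ is the mean of any non-empty subset of the levels, it is equivalent to
\begin{equation}\label{crit}
\gamma_k-\bar\gamma\in\delta\,\mathbb Q\quad\text{for all $k$ and some $\delta>0$}.
\end{equation}
Following the mechanism identified in Ref.~\cite{SL}, we call the spectrum {\it fractal} if there are infinitely many revival fluxes in $[0,2\pi)$. No statement about a fractal dimension is implied.

\subsection{Ring models}\label{sec:ring}
A uniform ring of $K\ge3$ modes, with tunneling rate $J$ and total flux $\phi$, has the levels
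\begin{equation}\label{ring}
\gamma_k=2J\cos\frac{\phi+2\pi k}{K},\qquad k=0,\dots,K-1 .
\end{equation}
They have zero mean and satisfy, with indices modulo $K$,
\begin{equation}\label{rec}
\gamma_{k+1}+\gamma_{k-1}=2\cos(2\pi/K)\,\gamma_k .
\end{equation}
At a revival flux $2\cos(2\pi/K)$ must therefore be rational. Being an algebraic integer it is then an integer, so $K=3$, $4$ or $6$. This is the crystallographic restriction; see Ref.~\cite{HT} for its counterpart for Dickson polynomials with rational roots. For these three values, Eq.~(\ref{rec}) shows that it is enough for $\gamma_0$ and $\gamma_1$ to be commensurate. The revival fluxes are thus given by
\begin{equation}\label{ringcond}
\tan(\phi/K)\in\sin(2\pi/K)\,\mathbb Q\cup\{\infty\}.
\end{equation}

\subsection{Fully connected models -- the fractal regained}\label{sec:full}
The fully connected model of Ref.~\cite{SL} has $h_{ii}=0$ and $h_{ij}=e^{i\phi}$ for all $i<j$. For $\phi=0$ or $\pi$ there are only two distinct levels, so these are revival fluxes. Assume $\sin\phi\neq0$ and put $\vartheta_k=(\phi+\pi k)/K$ and $\zeta_k=e^{-2i\vartheta_k}$. Since $e^{i\phi}\zeta_k^K=e^{-i\phi}$, the matrix is a twisted circulant with eigenvectors $\psi_j=\zeta_k^j$, and
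\begin{equation}\label{full}
\gamma_k=e^{i\phi}\sum_{m=1}^{K-1}\zeta_k^m=\sin\phi\,\cot\vartheta_k-\cos\phi .
\end{equation}
From $\cot a-\cot b=\sin(b-a)/(\sin a\sin b)$ we get
\begin{equation}\label{ratio}
\frac{\gamma_0-\gamma_1}{\gamma_1-\gamma_2}=\cos\frac{2\pi}{K}+\sin\frac{2\pi}{K}\cot\frac{\phi}{K},
\end{equation}
and, for $K\ge4$,
\begin{equation}\label{cross}
\frac{(\gamma_0-\gamma_2)(\gamma_1-\gamma_3)}{(\gamma_0-\gamma_1)(\gamma_2-\gamma_3)}=2+2\cos\frac{2\pi}{K}.
\end{equation}
The cross ratio~(\ref{cross}) is irrational for $K=5$ and $K\ge7$. These models have no revival flux besides $0$ and $\pi$.

For $K=3,4,6$ let $S=\sin(2\pi/K)$, so that $S^2$ is rational. By Eq.~(\ref{ratio}) a revival requires $\cot\vartheta_0\in S\mathbb Q$. This is also sufficient. Indeed $\cot(\pi/K)=[1+\cos(2\pi/K)]/S$ lies in $S\mathbb Q$, and the addition formula then puts every $\cot\vartheta_k$ in $S\mathbb Q$. Hence {\it the fully connected models with three, four and six modes have exactly the dense set of revival fluxes~(\ref{ringcond})}.

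For example, $K=4$ and $\cot(\phi/4)=2$ give $\sin\phi=24/25$, $\cos\phi=-7/25$ and
\begin{equation}
\{\gamma_k\}=\tfrac15\{11,\,3,\,-1,\,-13\},\qquad T_R=5\pi/2 .
\end{equation}
This corrects the conclusion of Ref.~\cite{SL} for four modes. The rationality conditions counted there are not independent, because the cross ratio does not depend on the flux.

\subsection{Beyond rings -- a decorated four-mode model}\label{sec:deco}
Now attach a resonant side mode $\hat b_j$ to each site of the four-mode ring,
\begin{equation}\label{deco}
\hat H=\sum_{j=1}^4\left(Je^{i\phi/4}\hat a_j^\dagger\hat a_{j+1}+g\,\hat a_j^\dagger\hat b_j+\mathrm{h.c.}\right),
\end{equation}
with $\hat a_5=\hat a_1$ and $J,g>0$. Graphs of this shape are known as coronas or suns, and their periodicity and integrality have been studied without a flux~\cite{corona,sun}. Each ring level~(\ref{ring}) hybridizes with one combination of side modes. The eight levels $x$ therefore solve
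\begin{equation}\label{decolev}
x-\frac{g^2}{x}=2J\cos\frac{\theta+2\pi k}{4},\qquad k=0,\dots,3,
\end{equation}
with $\theta=\phi$. Define $\rho_1,\rho_2>0$ by
\begin{equation}\label{rho}
\rho_1-\frac1{\rho_1}=\frac{2J}{g}\cos\frac\theta4,\qquad
\rho_2-\frac1{\rho_2}=\frac{2J}{g}\sin\frac\theta4 .
\end{equation}
The levels are $\pm g\rho_1^{\pm1}$ and $\pm g\rho_2^{\pm1}$. With $u=\rho_1\rho_2$ and $v=\rho_1/\rho_2$ they read
\begin{equation}\label{uvlev}
\pm\frac{g}{\sqrt{uv}}\,\{1,\;u,\;v,\;uv\},
\end{equation}
so they are commensurate exactly when $u$ and $v$ are rational. Squaring and adding the two equations~(\ref{rho}) gives
\begin{equation}\label{ell}
\mathcal E_s:\quad(u^2+1)(v^2+1)=s\,uv,\qquad s=4+\frac{4J^2}{g^2}.
\end{equation}

We regard $\mathcal E_s$ as a curve in $\mathbb P^1\times\mathbb P^1$. Its discriminant with respect to $v$ is $s^2u^2-4(u^2+1)^2$, which has four distinct zeros unless $s=0,\pm4$. The curve is thus smooth and of genus one. In the variables $(u-1)/(u+1)$ and $(v-1)/(v+1)$ it takes Edwards' normal form~\cite{edwards}. Its real points form two ovals, exchanged by $(u,v)\to(-u,-v)$, and $\theta$ modulo $8\pi$ parametrizes the oval with $u,v>0$. In Sec.~\ref{sec:elliptic} we show that for suitable $J/g$ the rational points are dense on it.

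\section{Note on symmetries of the spectrum}\label{sec:curve}
For a general network we cannot write down the levels, but we can use the way they are permuted when the flux is continued to complex values. In this section the entries of $h$ may be any Laurent polynomials in $z=e^{i\phi}$, so the flux may enter any number of links.

We use two theorems from arithmetic geometry. Faltings' theorem states that a curve over $\mathbb Q$ of genus at least two has finitely many rational points~\cite{faltings}. Mazur's theorem implies that the group of rational torsion points of an elliptic curve over $\mathbb Q$ has order $1,\dots,10$, $12$ or $16$~\cite{mazur}.

\subsection{The curve of level ratios}
Suppose that the spectrum is fractal. Let $F(x,z)$ be a monic factor of $\det(x-h)$ that is irreducible over $\mathbb C(z)$ and has degree $d\ge3$ in $x$. We measure its roots $x_1,\dots,x_d$ from their mean, so that $\sum_ix_i=0$. The roots are distinct except at finitely many fluxes. Hence there is an open interval $I\subset(0,2\pi)$ that contains infinitely many revival fluxes and on which the $x_i$ are distinct, real and analytic.

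Among the meromorphic functions on $I$ we consider three fields. The field $\mathcal M$ is generated over $\mathbb C$ by the $x_i$, the field $\mathcal L$ by the ratios $x_i/x_j$, and the field $\mathcal B\subset\mathbb C(z)$ by the coefficients of $F$. The Galois group $G$ of $\mathcal M$ over $\mathcal B$ permutes the roots faithfully and transitively. In particular $d$ divides $|G|$.

An element of $G$ that fixes all ratios multiplies all roots by a common factor. It also fixes $\sum_ix_i^2\neq0$, so the factor is $\pm1$. Thus, apart from the identity, only the inversion
\begin{equation}
\iota:\ x_i\to-x_i
\end{equation}
can act trivially on $\mathcal L$. It may or may not belong to $G$. We write $\bar G$ for the group induced on $\mathcal L$, so that $|G|$ equals $|\bar G|$ or $2|\bar G|$. Since $|G|\ge3$, the group $\bar G$ is non-trivial and the ratios are not all constant.

The point $(x_1:\dots:x_d)$ therefore moves on an irreducible projective curve with function field $\mathcal L$. By Eq.~(\ref{crit}) it is a rational point at each revival flux. A non-constant algebraic function of $z$ takes each value only finitely often, so we obtain infinitely many distinct rational points. A homogeneous polynomial vanishes on the curve exactly when it vanishes at all these points, and this is a set of linear conditions with rational coefficients. The curve is hence defined over $\mathbb Q$, even if the couplings in $h$ are transcendental.

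Let $Y$ be its non-singular model. It has infinitely many rational points, so its genus is zero or one by Faltings' theorem. The group $\bar G$ acts on $Y$ by permuting the coordinates, and thus by automorphisms defined over $\mathbb Q$.

\subsection{A bound for arbitrary flux patterns}\label{sec:groups}
If the genus is zero, then $Y\simeq\mathbb P^1$ over $\mathbb Q$ and $\bar G\subset\mathrm{PGL}_2(\mathbb Q)$. A finite subgroup of $\mathrm{PGL}_2(\mathbb R)$ lifts to a finite group of matrices with determinant $\pm1$, which preserves a positive quadratic form. We can therefore choose a complex coordinate $w$ on $Y$ with the following properties. The real points form the circle $|w|=1$, and complex conjugation is $w\to1/w^*$. The group $\bar G$ consists of the $k$ rotations $w\to e^{2\pi ij/k}w$ and possibly of $k$ reflections $w\to e^{2\pi ij/k}/w$. A non-trivial rotation fixes only $w=0$ and $w=\infty$. The fixed points of the reflections lie on the circle and form two orbits. For the generating rotation, the rational number $\mathrm{tr}^2/\det$ equals $2+2\cos(2\pi/k)$, so
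\begin{equation}\label{kvals}
k\in\{1,2,3,4,6\}.
\end{equation}

If the genus is one, $Y$ is an elliptic curve over $\mathbb Q$. An automorphism over $\mathbb Q$ that fixes the origin multiplies the invariant differential by a rational root of unity, and is therefore $\pm1$. All elements of $\bar G$ thus have the form $p\to\pm p+p_0$ with $p_0$ rational~\cite{silverman}. This has two consequences. The translations form an Abelian subgroup of index at most two, made up of rational torsion points. Furthermore, an element with a fixed point has order at most two.

In the first case $|G|$ divides $16$ or $24$. In the second it divides four times one of the orders in Mazur's list. We conclude that {\it if the spectrum is fractal, the degree of every irreducible factor of $\det(x-h)$ divides one of the numbers}
\begin{equation}\label{bound}
28,\quad36,\quad40,\quad48,\quad64 .
\end{equation}
For instance, a network with an irreducible characteristic polynomial and with 11, 13 or more than 64 modes has finitely many revival fluxes, however the flux is distributed over its links.

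\section{Networks with one tunable link -- a classification}\label{sec:class}
\subsection{Flat and dispersive levels}
From now on
\begin{equation}\label{link}
h_{12}=\tau e^{i\phi},\qquad h_{21}=\tau e^{-i\phi},
\end{equation}
with $\tau>0$, while all other entries of the Hermitian matrix $h$ are fixed and arbitrary. After a gauge transformation this covers every ring, uniform or not, as well as the model~(\ref{deco}).

The determinant of $x-h$ is at most linear in each of $h_{12}$ and $h_{21}$, and it is real for real $x$ and $\phi$. It can thus be written as
\begin{equation}\label{char}
\begin{split}
\det(x-h)&=D(x)F(x,z),\\
F(x,z)&=P(x)-zQ(x)-z^{-1}Q^*(x).
\end{split}
\end{equation}
Here $D$ and $P$ are real and monic, $Q^*$ has the complex conjugate coefficients of $Q$, and $D$ is chosen so that $P$, $Q$ and $Q^*$ have no common zero. We assume that the spectrum depends on the flux, so $Q\neq0$. We call the zeros of $D$ {\it flat levels} and the $d=\deg P$ zeros of $F$ {\it dispersive levels}.

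A term of the determinant that contains $h_{12}$ but not $h_{21}$ comes from a permutation with a cycle of length at least three. Hence
\begin{equation}\label{ldef}
\ell=d-\deg Q\ge3 .
\end{equation}
The sum of the dispersive levels and the sum of their squares are therefore independent of the flux. We choose the zero of energy such that
\begin{equation}\label{sphere}
\sum_{i=1}^dx_i=0,\qquad\sum_{i=1}^dx_i^2=R>0 .
\end{equation}

Our main result is the following.

\medskip
\noindent{\bf Classification.} {\it The set of revival fluxes is finite or dense. It is dense if and only if there are real constants $J>0$, $\phi_0$, $\alpha$ and $\beta>0$, with $|\alpha|+\beta\le1$, such that one of two cases holds in terms of the angle $\theta$ given by
\begin{equation}\label{theta}
\cos\theta=\alpha+\beta\cos(\phi-\phi_0).
\end{equation}

(I) Ring type: $d\in\{3,4,6\}$, the dispersive levels are $2J\cos[(\theta+2\pi k)/d]$ with $k=0,\dots,d-1$, and at least one revival flux exists. The last condition is automatic if there is no flat level away from $x=0$.

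(II) Elliptic type: $d=8$, the dispersive levels are given by Eq.~(\ref{decolev}) for some $g>0$, there is no flat level away from $x=0$, the number $s=4+4J^2/g^2$ is rational, and $\mathcal E_s$ has infinitely many rational points.}
\medskip

In the rest of this section we assume infinitely many revival fluxes and show that the dispersive levels take one of these two forms. The remaining conditions, and the converse, are derived in Sec.~\ref{sec:closer}.

\subsection{The levels at complex flux}\label{sec:complex}
We first check that $F$ is irreducible over $\mathbb C(z)$. This step does not use the revivals. Suppose that $F=F_1F_2$, with factors that are monic and of positive degree in $x$. By Gauss' lemma their coefficients are Laurent polynomials in $z$. The difference between the highest and the lowest power of $z$ is additive under multiplication, and for $F$ it equals two. It cannot vanish for a factor, since that factor would be independent of $z$ and would divide $P$, $Q$ and $Q^*$. Hence $F_1=A_0(x)+z^{\pm1}A_1(x)$ with $A_1\neq0$. But $F_1$ is monic with real zeros whenever $|z|=1$, so its coefficients are real on the whole unit circle. This is impossible for $A_1\ne0$.

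Section~\ref{sec:curve} now applies to $F$. If $Q$ is $e^{-i\phi_0}$ times a real polynomial, then $\mathcal B=\mathbb C(t)$ with
\begin{equation}
t=ze^{-i\phi_0}+z^{-1}e^{i\phi_0}=2\cos(\phi-\phi_0).
\end{equation}
Otherwise two coefficients of $Q$ are linearly independent over $\mathbb R$. The corresponding coefficients of $F$ then determine $z$ linearly, and $\mathcal B=\mathbb C(z)$. Let $X$ be the compact Riemann surface with function field $\mathcal M$. It is a Galois cover, with group $G$, of the $t$-sphere or the $z$-sphere, and it maps onto $Y$ compatibly with $G$. The stabilizer in $G$ of a point of $X$ is cyclic. It is generated by the local monodromy, and its order is the ramification index.

We call $p\in X$ a {\it point at infinity} if some $x_i$ has a pole there. These are the points above $t=\infty$, or above $z=0,\infty$. For $z\to\infty$, Eq.~(\ref{char}) shows that $d-\ell$ levels tend to the zeros of $Q$. The other $\ell$ levels diverge like the $\ell$ branches of $z^{1/\ell}$ and are permuted cyclically when $z$ encircles infinity. The same holds for $z\to0$, with $Q^*$ and $z^{-1/\ell}$. Consequently the stabilizer of a point at infinity has a generator $\sigma$ whose order is a multiple of $\ell\ge3$. In particular $\sigma$ is neither the identity nor $\iota$, and it acts non-trivially on $Y$.

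\subsection{Genus zero -- the ring spectra}\label{sec:zero}
By Eq.~(\ref{sphere}) the squared levels
\begin{equation}\label{ydef}
y_i=x_i^2=R\,\frac{x_i^2}{x_1^2+\dots+x_d^2}
\end{equation}
depend only on the ratios. They are therefore functions on $Y$, with real coefficients, and they are non-constant because $F$ is irreducible. At a real point of $Y$ they lie between $0$ and $R$, so none of their poles is real.

Let $Y$ have genus zero. A pole of $y_i$ is the image of a point at infinity, and is thus fixed by a non-trivial element of $\bar G$. The only non-real fixed points are $w=0$ and $w=\infty$, and they are exchanged by complex conjugation. Every $y_i$ hence has poles at both of these points and nowhere else. It follows that all $d$ levels diverge at each point at infinity. This means that $\ell=d$, so $Q$ is a constant, and
\begin{equation}\label{poly}
F=P(x)-qt,\qquad q>0 .
\end{equation}

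We next show that $P$ has at most two critical values, that is, values at zeros of $P'$. If $d$ is odd, $\sigma$ is a cycle of odd length $d$, so no power of it equals $\iota$. It then has order $d$ on $Y$, and Eq.~(\ref{kvals}) gives $d=3$. A cubic has at most two critical values.

If $d$ is even, $qt=P(0)-x_1\cdots x_d$. The product is $y_1^{d/2}$ times a product of ratios, so $t$ is a $\bar G$-invariant function on $Y$. Take a zero $c$ of $P'$ and a point $p\in X$ with $x_1(p)=c$. The function $t=P(x_1)/q$ is finite and ramified at $p$, so some non-trivial element of $G$ fixes $p$. This element is not $\iota$, for then all $x_i(p)$ would vanish, contrary to Eq.~(\ref{sphere}). It thus acts non-trivially on $Y$ and fixes the image of $p$, which is neither $w=0$ nor $w=\infty$. It must be a reflection. The fixed points of reflections form two orbits, so $P(c)=qt(p)$ takes at most two values.

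The last step is the classical characterization of the Chebyshev polynomials $T_d$. Since $F$ has $d$ distinct real zeros at a generic flux, Rolle's theorem shows that $P'$ has $d-1$ simple real zeros. Neighbouring critical values differ, so there are exactly two of them, $c_+$ and $c_-$. The polynomial $(P-c_+)(P-c_-)$ has a double zero at every zero of $P'$, and two further zeros $r_\pm$ that are simple. Comparing leading coefficients gives
\begin{equation}
d^2(P-c_+)(P-c_-)=(x-r_+)(x-r_-)P'^2 .
\end{equation}
Affine changes of $x$ and $P$ that send $r_\pm$ and $c_\pm$ to $\pm1$ turn this into $d^2(\tilde P^2-1)=(\xi^2-1)\tilde P'^2$. Differentiation yields Chebyshev's equation, and so $\tilde P=\pm T_d(\xi)$. The zeros of $P'$ are real and have zero mean. We may hence take $\xi=x/2J$ with $J>0$, and
\begin{equation}\label{cheb}
F=2J^d\left[T_d\!\left(\frac{x}{2J}\right)-\alpha-\beta\cos(\phi-\phi_0)\right]
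\end{equation}
with $\alpha$ real and $\beta=q/J^d$. All zeros are real at all fluxes only if $|\alpha|+\beta\le1$. They are then the ring levels~(\ref{ring}) with $K=d$ and with $\phi$ replaced by $\theta$, and Sec.~\ref{sec:ring} gives $d\in\{3,4,6\}$.

\subsection{Genus one -- the eight-level spectrum}
Let $Y$ have genus one. Take a point at infinity $p$ that corresponds to $z\to\infty$, with stabilizer generated by $\sigma$. On $Y$ the element $\sigma$ has a fixed point, and hence order two. Its order in $G$ is a multiple of $\ell\ge3$. This leaves only
\begin{equation}
\sigma^2=\iota,\qquad\ell=4 .
\end{equation}
No level vanishes identically, so $\iota$ fixes none of them, and all cycles of $\sigma$ have length four. The levels come in pairs $\pm x_i$, so $F$ is even in $x$. Since $\iota$ fixes $p$, each $x_i(p)$ is $0$ or $\infty$. All zeros of $Q$ are therefore at the origin, and
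\begin{equation}
F=P(x)-qt\,x^{d-4},\qquad q>0 .
\end{equation}
If $d=4$, then $P$ is an even quartic. It has at most two critical values, and we are back at Eq.~(\ref{cheb}). If $d>4$, then $P(0)\neq0$, because $P$, $Q$ and $Q^*$ have no common zero. The $d-4$ small levels obey $x^{d-4}\simeq P(0)/qt$ for large $t$, so they form a single cycle of $\sigma$. This cycle has length four, and $d=8$.

With $y=x^2$ the equation $F=0$ becomes $f(y)=qt$, where $f(x^2)=P(x)/x^4$. The Laurent polynomial $f$ has double poles at $0$ and $\infty$. The four solutions $y_i$ lie in $\mathcal L$ and are permuted transitively by $\bar G$. This group has an Abelian subgroup of index at most two, so it cannot act as the symmetric or the alternating group on four objects. Every other transitive group on four objects preserves a division into two pairs. The stabilizer of $y_1$ then has index two in the stabilizer of its pair. By the Galois correspondence, $\mathbb C(y_1)$ is a quadratic extension of a field that contains $t$. In other words, there is a M\"obius involution $\mu$ with $f(\mu(y))=f(y)$.

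The involution preserves the set of poles $\{0,\infty\}$, so $\mu(y)=-y$ or $\mu(y)=\kappa/y$. At a real flux it permutes the four numbers $y_i$, which are all positive. Therefore $\mu(y)=g^4/y$ for some $g>0$. It follows that $f$ is a monic quadratic polynomial in $y+g^4/y$, or equivalently in $\eta^2$, where $\eta=x-g^2/x$. At a real flux the two solutions for $\eta^2$ are non-negative. Their sum is constant, and it is positive because their product varies with the flux. Calling the sum $4J^2$, and using $2J^4T_4(\eta/2J)=\eta^4-4J^2\eta^2+2J^4$, we arrive at
\begin{equation}
F=2J^4x^4\left[T_4\!\left(\frac{\eta}{2J}\right)-\alpha-\beta\cos(\phi-\phi_0)\right].
\end{equation}
Reality of $\eta$ again requires $|\alpha|+\beta\le1$. The levels are those of Eq.~(\ref{decolev}), as claimed.

\section{Closer look at the two families}\label{sec:closer}
We now take the dispersive levels to have one of the two forms and determine the revival fluxes. The angle $\theta\in[0,\pi]$ of Eq.~(\ref{theta}) is a continuous and piecewise strictly monotonic function of $\phi$, and it takes each value at most twice per period. A dense set of angles thus gives a dense set of fluxes, and a finite set gives a finite set.

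\subsection{The ring type and non-uniform rings}\label{sec:ringtype}
For $d=3,4,6$ the periodic solutions of Eq.~(\ref{rec}) form a plane $V\subset\mathbb R^d$ defined by rational equations. As $\theta$ runs over the real line, the vector ${\bf x}$ of dispersive levels traces the circle $|{\bf x}|^2=R$ in $V$. Rational directions are dense in $V$. If there is no flat level away from zero, each of them satisfies Eq.~(\ref{crit}), and the revival fluxes are dense.

With arbitrary flat levels, suppose that one revival flux exists. There ${\bf x}\in\delta\mathbb Q^d$, and the flat levels lie in $\delta\mathbb Q$. Reflection of $V$ in a line of rational direction preserves the circle and maps rational vectors to rational vectors. The images of ${\bf x}$ under these reflections are dense on the circle, and they satisfy Eq.~(\ref{crit}) with the same $\delta$. This completes case (I).

As an application, take a ring with arbitrary non-zero couplings and arbitrary detunings. The coefficient of $z$ in the determinant is a non-zero constant. There are then no flat levels, $d=K$, and case (II) is excluded. The spectrum is fractal exactly when $K\in\{3,4,6\}$ and, up to an additive constant, $P$ equals
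\begin{equation}\label{Plist}
\begin{array}{ll}
x^3-3J^2x, & K=3,\\
x^4-4J^2x^2, & K=4,\\
x^6-6J^2x^4+9J^4x^2,\quad & K=6,
\end{array}
\end{equation}
where $J^2=R/2K$. For three modes this is no restriction, so the fractal survives any static disorder that leaves the ring closed. For four modes the only condition is $\mathrm{tr}\,h^3=0$ (with $\mathrm{tr}\,h=0$). It holds for arbitrary couplings if the modes are degenerate. For $K=5$ and $K\ge7$, no choice of couplings or detunings gives a fractal spectrum.

\subsection{The elliptic type}\label{sec:elliptic}
By Eq.~(\ref{uvlev}) each revival flux gives a rational point of $\mathcal E_s$. Infinitely many revival fluxes therefore require that $s$ is rational and that $\mathcal E_s$ has infinitely many rational points.

Suppose that there is a flat level $\varepsilon\neq0$. A revival then also requires $m=\varepsilon\sqrt{uv}/g$ to be rational. This forces $(\varepsilon/g)^2\in\mathbb Q$ and gives a rational point on the double cover $m^2=(\varepsilon/g)^2uv$ of $\mathcal E_s$. The function $uv$ has four simple zeros and four simple poles on $\mathcal E_s$, located where one coordinate is $0$ or $\infty$ and the other is $\pm i$. The cover thus has eight branch points and genus five. By Faltings' theorem there are only finitely many revival fluxes.

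Conversely, suppose that there is no such flat level, that $s$ is rational, and that $\mathcal E_s$ has infinitely many rational points. By the symmetry $(u,v)\to(-u,-v)$, infinitely many of them lie on the oval $u,v>0$. Taking one as the origin makes this oval a circle group, and an infinite subgroup of a circle is dense. The revival fluxes are then dense. This completes case (II) and the proof of the classification.

It remains to see that case (II) occurs. Take the model~(\ref{deco}) with
\begin{equation}
J^2/g^2=13/12,\qquad s=25/3 .
\end{equation}
The point $(u,v)=(3,2)$ lies on $\mathcal E_s$. It corresponds to $\phi=4\arctan(1/5)$, where the levels and the revival time are
\begin{equation}
\pm\frac{g}{\sqrt6}\{1,2,3,6\},\qquad T_R=\frac{2\pi\sqrt6}{g}.
\end{equation}
Inverting $u$ or $v$, exchanging them, and changing both signs produces 16 distinct rational points.

Now reduce the curve modulo 7. Since $s\equiv-1\not\equiv0,\pm4$, the reduced curve is smooth. It has no points with $u=0$ or $u=\infty$, because $-1$ is not a square modulo 7. It has at most two points for each of the other six values of $u$, and so at most 12 in total. Reduction at an odd prime of good reduction is injective on the rational torsion points (Ref.~\cite{silverman}, Sec.~VII.3). Our 16 points can hence not all be torsion points, and there are infinitely many rational points. A further one is $(221/58,\,197/159)$. {\it This eight-mode model has a dense set of revival fluxes.}

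The argument applies unchanged to the curve through any rational pair $u>v>1$ with $u\equiv3$ and $v\equiv2$ modulo 7. Such pairs are dense in the region $u>v>1$, on which $s$ takes all values above 4. The ratios $J/g$ with a fractal spectrum are therefore dense in $(0,\infty)$.

On the other hand, there is no revival flux at all if $J^2/g^2$ is irrational, and there is none for $J=g$. In the latter case $s=8$. Writing $u=u_1/u_2$ and $v=v_1/v_2$ in lowest terms gives
\begin{equation}
(u_1^2+u_2^2)(v_1^2+v_2^2)=8u_1u_2v_1v_2 ,
\end{equation}
which is impossible since a sum of two coprime squares is never divisible by four. Table~\ref{tab} collects the results for the different models.

\begin{table*}
\centering
\begin{tabular}{|l|l|l|}
\hline
{\bf Model} & {\bf Size} & {\bf Revival fluxes}\\
\hline\hline
Uniform ring & $K=3,4,6$ & Dense, Eq.~(\ref{ringcond})\\
 & $K=5$, $K\ge7$ & None\\
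\hline
Fully connected & $K=3,4,6$ & Dense, Eq.~(\ref{ringcond})\\
 & $K=5$, $K\ge7$ & Only $0$ and $\pi$\\
\hline
Arbitrary ring & $K=3$ & Dense\\
 & $K=4,6$ & Dense if Eq.~(\ref{Plist}) holds, otherwise finitely many\\
 & $K=5$, $K\ge7$ & Finitely many\\
\hline
Decorated ring, Eq.~(\ref{deco}) & $K=8$ & Dense if $\mathcal E_s$ has infinitely many rational points, otherwise finitely many\\
\hline
Any network with one tunable link & $d=5$, $d=7$, $d\ge9$ & Finitely many\\
\hline
\end{tabular}
\caption{Revival fluxes in $[0,2\pi)$ for the models of this paper. The number of modes is $K$ and the number of dispersive levels is $d$. ``Finitely many'' includes none.}
\label{tab}
\end{table*}

\section{Revivals of localized states}\label{sec:evolution}
So far we have asked that all states revive. One might hope for more revivals from a state that starts on one well-chosen site of the FSL. For a network of the form~(\ref{link}) without flat levels, such as any ring, this gains at most finitely many fluxes.

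To see why, note that a Fock state is a monomial in the commuting operators $\hat a_j^\dagger$ acting on the vacuum. Evolution for a time $T>0$ replaces each $\hat a_j^\dagger$ by a linear combination given by $e^{-ihT}$. If a Fock state with $N\ge1$ returns to itself up to a phase, unique factorization of polynomials implies that $e^{-ihT}$ permutes the occupied modes up to phases. Some power of $e^{-ihT}$ then has an occupied mode $j$ as an eigenvector. All levels on which this mode has weight are thus commensurate. These levels are the poles of
\begin{equation}
\left[(x-h)^{-1}\right]_{jj}=\frac{M_j(x,z)}{F(x,z)},
\end{equation}
where the minor $M_j$ has degree $K-1$ in $x$. Since $F$ is irreducible of degree $K$, the resultant of $M_j$ and $F$ is a non-zero Laurent polynomial in $z$. Away from its zeros all $K$ levels are poles. Hence, outside a finite set of fluxes that does not depend on the state, the revival of a single Fock state implies that $\phi$ is a revival flux.

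The two families differ in how long one has to wait. Let $\mathcal N(T)$ be the number of revival fluxes in $[0,2\pi)$ with $T_R\le T$. For a fractal spectrum without flat levels we show in the Appendix that
\begin{equation}\label{count}
\mathcal N(T)\asymp\left\{
\begin{array}{ll}
T^2, & \text{ring type},\\
(\ln T)^{r/2},\quad & \text{elliptic type}.
\end{array}\right.
\end{equation}
Here $r\ge1$ is the rank of the group of rational points of $\mathcal E_s$, and $\asymp$ means that the ratio of the two sides stays between positive constants for large $T$. Revival fluxes with a given bound on $T_R$ are thus far sparser in the elliptic family, and their number determines the rank of the curve.

\section{Concluding remarks}\label{sec:conclusion}
We have classified the fractal spectra of quadratic boson networks with one tunable link. Among networks of any size and connectivity, the three-, four- and six-mode ring spectra of Ref.~\cite{SL} have exactly one companion family. It has eight dispersive levels, and whether it is fractal is decided by an elliptic curve. In every other case only finitely many fluxes give revivals. We also found that the fully connected models are fractal precisely for three, four and six modes.

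The results concern exact commensurability of non-interacting bosons, and they say nothing about approximate revivals. Faltings' theorem does not locate the finitely many revival fluxes of a non-fractal network. When the flux enters several links we have only the necessary condition~(\ref{bound}), and we do not claim that every degree it allows can be realized. A full classification in that setting, which includes finite pieces of the Hofstadter model, remains open.

\appendix
\section{Counting the revival fluxes}
At a revival flux ${\bf x}=\sqrt R\,{\bf m}/|{\bf m}|$, where ${\bf m}$ is an integer vector whose entries have no common divisor and sum to zero. Let $\nu$ be the greatest common divisor of the differences $m_i-m_j$. All $m_i$ are congruent modulo $\nu$ to one number that is coprime to $\nu$. Their sum vanishes, so $\nu$ divides $d$. Therefore
\begin{equation}
T_R=\frac{2\pi|{\bf m}|}{\nu\sqrt R}\asymp|{\bf m}| .
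\end{equation}
Each value of $\theta$ allowed by Eq.~(\ref{theta}) belongs to one or two fluxes, so it is enough to count the vectors ${\bf m}$.

For the ring type, ${\bf m}$ runs over the primitive vectors of the two-dimensional lattice $V\cap\mathbb Z^d$ in a fixed sector of positive angle. Primitive vectors make up the asymptotic fraction $6/\pi^2$ of the lattice points in a sector. This gives $\mathcal N(T)\asymp T^2$.

For the elliptic type, write $u=u_1/u_2$ and $v=v_1/v_2$ in lowest terms. The entries of ${\bf m}$ are the numbers $\pm u_iv_j$. Hence $\ln|{\bf m}|=\mathrm{ht}(u)+\mathrm{ht}(v)+O(1)$, where $\mathrm{ht}(u)=\ln\max(|u_1|,|u_2|)$ is the logarithmic height. We use three standard facts (Ref.~\cite{silverman}, Chap.~VIII). The rational points form a finitely generated group, of rank $r$. The canonical height $\|p\|^2$ is a non-negative quadratic form on the algebraic points, and it makes the rational points modulo torsion a lattice in an $r$-dimensional Euclidean space. Finally, an even function of degree two has height $2\|p\|^2+O(1)$ at $p$.

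The functions $u$ and $v$ have degree two, so each becomes even when the origin is moved to one of its ramification points. It follows that
\begin{equation}
\ln|{\bf m}|=4\|p\|^2+O(1+\|p\|).
\end{equation}
The number of rational points with $\|p\|\le L$ is $\asymp L^r$. We need only those on the arc allowed by Eq.~(\ref{theta}). The rational points are dense in the compact real curve, so finitely many translates of the open arc by rational points cover it. These translations change $\|p\|$ by a bounded amount, and the number of points on the arc is therefore also $\asymp L^r$. Taking $L\asymp\sqrt{\ln T}$ gives Eq.~(\ref{count}).

\begin{thebibliography}{99}
\bibitem{hof} D. R. Hofstadter, Phys. Rev. B {\bf 14}, 2239 (1976).
\bibitem{roushan} P. Roushan {\it et al.}, Nat. Phys. {\bf 13}, 146 (2017).
\bibitem{wang} D.-W. Wang, H. Cai, R.-B. Liu, and M. O. Scully, Phys. Rev. Lett. {\bf 116}, 220502 (2016).
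\bibitem{cai} H. Cai and D.-W. Wang, Natl. Sci. Rev. {\bf 8}, nwaa196 (2021).
\bibitem{deng} J. Deng {\it et al.}, Science {\bf 378}, 966 (2022).
\bibitem{ferraro} P. Ferraro, C. B. Naves, and J. Larson, Phys. Rev. A {\bf 114}, 022214 (2026); arXiv:2604.09341.
\bibitem{SL} P. Saugmann and J. Larson, {\it A Fock state lattice approach to quantum optics}, arXiv:2203.13813. Our comparisons refer to the arXiv text.
\bibitem{godsil} C. Godsil, {\it Periodic graphs}, arXiv:0806.2074.
\bibitem{cameron} S. Cameron, S. Fehrenbach, L. Granger, O. Hennigh, S. Shrestha, and C. Tamon, {\it Universal state transfer on graphs}, arXiv:1310.3885.
\bibitem{acuaviva} A. Acuaviva {\it et al.}, {\it State transfer in complex quantum walks}, arXiv:2301.01473.
\bibitem{GZ} C. Godsil and X. Zhang, {\it Oriented or signed Cayley graphs with all eigenvalues integer multiples of $\sqrt\Delta$}, arXiv:2405.14140.
\bibitem{song} X. Song, {\it Perfect state transfer on mixed graphs: complete classes and transfer times}, arXiv:2610.08333.
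\bibitem{lu} X.-L. Lu, F.-H. Wang, J.-J. Zou, and Z.-L. Xiang, Phys. Rev. Appl. {\bf 23}, 054080 (2025).
\bibitem{guo} C. Guo, H. Wu, Z. Zhou, A.-X. Chen, and X. Luo, {\it Chiral quantum transport with perfect circulation: From Floquet engineering to anyonic dynamics}, arXiv:2605.02166.
\bibitem{faltings} G. Faltings, Invent. Math. {\bf 73}, 349 (1983).
\bibitem{pakovich} F. Pakovich, {\it On rational functions whose normalization has genus zero or one}, arXiv:1609.03482.
\bibitem{KK} B. Klahn and J. K\"onig, {\it On sets of rational functions which locally represent all of $\mathbb Q$}, arXiv:2306.12630.
\bibitem{HT} L. Hajdu and R. Tijdeman, {\it The Diophantine equation $f(x)=g(y)$ for polynomials with simple rational roots}, arXiv:2204.12345.
\bibitem{corona} E. Ackelsberg, Z. Brehm, A. Chan, J. Mundinger, and C. Tamon, {\it Quantum state transfer on coronas}, arXiv:1605.05260.
\bibitem{sun} R. O. Braga, J. C. Moraes, and M. C. Santos, {\it Pendant paths and integral generalized sun graphs}, arXiv:2609.28754.
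\bibitem{edwards} H. M. Edwards, Bull. Amer. Math. Soc. {\bf 44}, 393 (2007).
\bibitem{mazur} B. Mazur, Publ. Math. IH\'ES {\bf 47}, 33 (1977).
\bibitem{silverman} J. H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd ed. (Springer, New York, 2009).
\end{thebibliography}

\end{document}
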